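\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fR}{\mathfrak R}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
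\newcommand{\bn}{\mathbf n}
\newcommand{\bx}{\mathbf x}
\newcommand{\bF}{\mathbf F}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Res}{Res}

\title{Blow-up Solutions for Toda Systems on Riemann Surfaces with Minimal or No Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu and Zhu constructed asymmetric blow-up solutions of the Toda systems of types $\mathbf A_N$, $\mathbf B_N$, $\mathbf C_N$ and $\mathbf G_2$ on surfaces with a rotational symmetry whose order $k$ exceeds a bound growing with the rank. We prove that $k\ge3$ suffices in every rank, with no further hypothesis, and that $k=2$ does not suffice for any $SU(N+1)$ system with $N\ge2$. Without symmetry, we obtain such solutions under explicit conditions on the potentials, and the blow-up points may lie on the boundary. On symmetric surfaces we also realize all Weyl group masses of all simple Lie algebras.
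\end{abstract}

\section{Introduction}

Let $(\Sigma,g)$ be a compact, connected, oriented surface of area one whose boundary is smooth or empty. Let $A=(a_{il})$ be the Cartan matrix of a simple Lie algebra of rank $N\ge2$, and let $V_1,\dots,V_N$ be smooth positive functions. We study the Toda system
\begin{equation}\label{toda}
\begin{cases}
-\Delta_gu_i=\displaystyle\sum_{l=1}^Na_{il}\rho_l\Big(\frac{V_le^{u_l}}{\int_\Sigma V_le^{u_l}dv_g}-1\Big)&\text{in }\Sigma\setminus\p\Sigma,\\
\p_{\nu_g}u_i=0&\text{on }\p\Sigma,
\end{cases}
\end{equation}
with parameters $\rho_i>0$. It comes from the geometry of holomorphic curves and from Chern--Simons theory; see \cite{HZ} for references. We ask which kinds of blow-up it admits on a given surface.

Put $\varrho(\xi)=8\pi$ at interior points and $\varrho(\xi)=4\pi$ at boundary points. Given distinct points $\xi_1,\dots,\xi_m$ and nonzero vectors $\sigma^1,\dots,\sigma^m$, we say that a family of solutions \emph{blows up with masses $\sigma^j$ at $\xi_j$} if
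\begin{equation}\label{blow}
\rho_i\frac{V_ie^{u_i}\,dv_g}{\int_\Sigma V_ie^{u_i}dv_g}\stackrel{*}{\rightharpoonup}\sum_{j=1}^m\frac{\varrho(\xi_j)}2\,\sigma_i^j\,\delta_{\xi_j},\qquad i=1,\dots,N.
\end{equation}
Then $\rho\to\rho^0:=\frac12\sum_j\varrho(\xi_j)\sigma^j$. By the Brezis--Merle estimate \cite{BM}, the solutions normalized to have mean zero converge smoothly away from the $\xi_j$, so the blow-up set is exactly $\{\xi_1,\dots,\xi_m\}$.

On symmetric planar domains, solutions whose components concentrate at different rates were found by Musso, Pistoia and Wei \cite{MPW}, by D'Aprile, Pistoia and Ruiz \cite{DPR}, and, for systems of two equations, by Battaglia and Pistoia \cite{BP}. Hu and Zhu \cite{HZ} carried this construction over to \eqref{toda}.

\begin{definition}
The data $(\Sigma,g,V)$ are \emph{$k$-symmetric} if an orientation-preserving isometry $\fR$ of order $k\ge2$ preserves every $V_i$. The fixed points of $\fR$ are the \emph{centers}. They are interior points.
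\end{definition}

This includes the rotation-invariant surfaces in $\R^3$ considered in \cite{HZ}. That paper treats the tridiagonal matrices $\mathbf A_N,\mathbf B_N,\mathbf C_N,\mathbf G_2$. Their entries next to the diagonal equal $-1$, except that $a_{N-1,N}=-2$ for $\mathbf B_N$, $a_{N,N-1}=-2$ for $\mathbf C_N$, and $a_{21}=-3$ for $\mathbf G_2$. Set
\begin{equation}\label{n}
\bn=(n_1,\dots,n_N),\qquad n_i=i\quad(i<N),\qquad n_N=1-(N-1)a_{N,N-1}.
\end{equation}
The main theorem of \cite{HZ} gives blow-up with mass $\bn$ at any prescribed centers when $k>n_N$. For the four types this means $k>N$, $k>N$, $k>2N-1$ and $k>4$. Our first result removes the dependence on the rank.

\begin{theorem}\label{T1}
Let $A$ be $\mathbf A_N$, $\mathbf B_N$, $\mathbf C_N$ or $\mathbf G_2$, and let the data be $k$-symmetric with $k\ge3$. For $\mathbf C_2$ and $\mathbf G_2$ we also allow $k=2$. Then, for any distinct centers $\xi_1^*,\dots,\xi_m^*$, there is a family of solutions of \eqref{toda} that blows up with mass $\bn$ at each $\xi_j^*$.
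\end{theorem}

The vector $\bn$ is one of many possible masses. Let $\alpha_i=\sum_la_{il}\omega_l$ be the simple roots, $\omega_l$ the fundamental weights, $s_i$ the simple reflections, and $\hgt$ the linear form with $\hgt\alpha_i=1$. For $w$ in the Weyl group put
\[
\sigma_i(w)=\hgt(\omega_i-w\omega_i),\qquad \Inv(w)=\{\beta>0:\ w^{-1}\beta<0\}.
\]
Then $\bn=\sigma(s_1\cdots s_N)$. For constant coefficients in a disc, Nie realized each $\sigma(w)$ by explicit radial solutions \cite{N1,N2} and showed that, under the usual bounds, no other local masses occur \cite{N3}. We realize these masses for the global problem. With $K_g$ the Gauss curvature, define
\[
\kappa_i=\Delta_g\log V_i-2K_g+(A\rho^0)_i .
\]

\begin{theorem}\label{T2}
Let $A$ be the Cartan matrix of any simple Lie algebra of rank $N\ge2$, and let the data be $k$-symmetric with $k\ge3$. Take distinct centers $\xi_j^*$ and Weyl group elements $w^j\ne1$, and put $\sigma^j=\sigma(w^j)$. Assume for each $j$ that either $k$ divides the height of no root in $\Inv(w^j)$, or $\kappa_i(\xi_j^*)\ne0$ for all $i$. Then there is a family of solutions of \eqref{toda} that blows up with masses $\sigma^j$ at $\xi_j^*$.
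\end{theorem}

The first alternative always holds when $k$ is at least the Coxeter number. For $\mathbf A_2$ that number is $3$.

\begin{corollary}
For the $SU(3)$ system with $k$-symmetric data, $k\ge3$, any of the masses $(1,0)$, $(0,1)$, $(1,2)$, $(2,1)$, $(2,2)$ can be prescribed independently at each center.
\end{corollary}

We now drop the symmetry. Let $G$ be the Neumann Green function of mean zero and let $R(\xi)=\lim_{x\to\xi}\big(G(x,\xi)+\frac4{\varrho(\xi)}\log d_g(x,\xi)\big)$. Choose a complex coordinate $z$ centered at $\xi_j$, with $g=e^{\varphi_j}|dz|^2$ and $\varphi_j(0)=0$. At a boundary point we require $z$ to map $\p\Sigma$ into the real axis. Put
\begin{equation}\label{H}
\cH_i^j=\log V_i+\varphi_j+\sum_{l=1}^m\frac{\varrho(\xi_l)}2(A\sigma^l)_i\,G(\cdot,\xi_l)+2(A\sigma^j)_i\log|z| .
\end{equation}
The logarithmic singularities at $z=0$ cancel.

Suppose that $A$ is one of the four tridiagonal types and that every $\sigma^j$ equals $\bn$. Choose $d_i>0$ with $d_ia_{il}=d_la_{li}$ and $\sum d_in_i=1$. Set $\theta_i=d_in_i$ and
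\[
\cF(\xi)=\sum_j\varrho(\xi_j)\Big(\sum_i\theta_i\log V_i(\xi_j)+\frac{\varrho(\xi_j)}2R(\xi_j)+\sum_{l\ne j}\frac{\varrho(\xi_l)}2G(\xi_j,\xi_l)\Big).
\]
Here interior points vary in the interior, and boundary points vary along $\p\Sigma$.

Except for $\mathbf C_2$ and $\mathbf G_2$ we have $n_2=2$, and one more quantity is needed. Write $\p=\p/\p z$. For $f=(f_1,\dots,f_N)$ start from $\mathsf x_N=\p f_N(0)$, $\mathsf y_N=\p^2f_N(0)$, and define for $t=N,\dots,3$
\begin{equation}\label{q}
\begin{aligned}
\mathsf x_{t-1}&=\p f_{t-1}(0)-a_{t-1,t}\frac{n_t}{n_t-1}\,\mathsf x_t,\\
\mathsf y_{t-1}&=\p^2f_{t-1}(0)-a_{t-1,t}\frac{n_t}{n_t-2}\Big(\mathsf y_t+\frac{\mathsf x_t^2}{(n_t-1)^2}\Big).
\end{aligned}
\end{equation}
Put $q(f)=\mathsf y_2+\mathsf x_2^2$. For $N=2$ this is $\p^2f_2(0)+(\p f_2(0))^2$.

\begin{theorem}\label{T3}
Let $A$ be $\mathbf A_N$, $\mathbf B_N$, $\mathbf C_N$ or $\mathbf G_2$, and let $\xi_1^*,\dots,\xi_m^*$ be distinct points of an arbitrary surface $\Sigma$. Assume:
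\begin{itemize}
\item[i)] $\xi^*$ is an isolated critical point of $\cF$ with nonzero local degree, for instance a nondegenerate one;
\item[ii)] for all $j$, we have $\kappa_i(\xi_j^*)\ne0$ for $i\ge2$ and, if $n_2=2$, also $4|q(\cH^j)|<|\kappa_2(\xi_j^*)|$;
\item[iii)] near each $\xi_j^*\in\p\Sigma$, we have $\p_{\nu_g}\log V_i+2k_g=0$ on $\p\Sigma$ for all $i$, where $k_g$ is the geodesic curvature.
\end{itemize}
Then there is a family of solutions of \eqref{toda} that blows up with mass $\bn$ at each $\xi_j^*$.
\end{theorem}

Boundary blow-up was left open in \cite{HZ}. Our last theorem shows that the bound $k\ge3$ is optimal and that the symmetry hypothesis cannot simply be deleted.

\begin{theorem}\label{T4}
Let $A=\mathbf A_N$.
\begin{itemize}
\item[i)] If a sequence of solutions blows up with mass $\bn$ at interior points $\xi_1,\dots,\xi_m$, then $\nabla\cF(\xi)=0$. If $N=2$, then also $4|q(\cH^j)|\le|\kappa_2(\xi_j)|$ for all $j$.
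\item[ii)] For every $N\ge2$ there are $2$-symmetric real-analytic potentials on the round sphere for which no sequence of solutions blows up with mass $\bn$ at a single point, whether or not that point is a center.
\end{itemize}
\end{theorem}

\begin{remark}
The hypotheses of Theorem \ref{T3} can be met at any prescribed points of any surface. Start from potentials satisfying iii). Adding a large multiple of $|z|^2$ to $\log V_2,\dots,\log V_N$ near the points gives ii). The function $V_1$ does not enter ii) and can then be adjusted to give i).

Some cases remain open. We prove the failure of $k=2$ only in type $\mathbf A_N$. The necessary and sufficient conditions match, up to degenerate cases, only for $SU(3)$. We do not know whether the hypothesis on $\kappa$ in Theorem \ref{T2} is needed.
\end{remark}

The closest work without symmetry is the degree computation of Lee, Li, Wei, Yang and Zhang \cite{LLWYZ} for $SU(3)$ on closed surfaces. They analyze asymmetric blow-up when one parameter is noncritical, using exact solutions with a complex shape parameter and weights for which, in our notation, $\kappa_2>4|q|$. The quantities $\kappa_2$, $q$ and this threshold for $SU(3)$ thus already appear there, and the interior $SU(3)$ cases of Theorems \ref{T3} and \ref{T4} are close to their analysis. Second-order conditions for fully bubbling solutions were found earlier by Lin, Wei and Zhao \cite{LWZ}, and obstructions for non-symmetric domains were anticipated in \cite{MPW}.

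We now describe the method. The solutions are towers of singular Liouville bubbles. A bubble of degree $n$ has a kernel in the Fourier modes $\pm n$, and the hypothesis $k>n_N$ removes all these modes. We keep them. As approximate solutions we take exact, non-radial solutions of the constant-coefficient system, so that the interaction between bubbles creates no error. The remaining error is $O(|z|^2)$, and we invert the linearized operator uniformly in a norm with exactly that weight. For $n\ge3$ the extra parameter is then fixed by $\kappa_i$; the Laplacian of the potential plays a related role for the scalar equation with a quantized source \cite{DWZ}. If $\kappa_i$ vanishes at a center, we leave a small diffuse mass in the previous component. This moves $\rho$ away from $\rho^0$ and restores a sign. Theorem \ref{T4} uses the holomorphic invariants of the Toda system, as in \cite{LWY,N3}, and measures their failure to be holomorphic when the coefficients vary.

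\subsection*{Notations}
Products, exponentials and logarithms of vectors are taken componentwise, and $\be_i$ is the standard basis of $\R^N$. We pass to subsequences without relabeling. For a real function $P$ near $0\in\C$ we put
\[
JP=\tfrac12P(0)+\p P(0)z+\tfrac12\p^2P(0)z^2,\qquad \Pi P=\frac{P-2\re JP}{|z|^2},
\]
so that $\Pi P(0)=\frac14\Delta P(0)$.

\medskip
Section \ref{s2} introduces the approximate solutions, and Section \ref{s3} contains the linear theory. Section \ref{s4} solves the problem near each point and matches it with the rest of the surface. The theorems are proved in Section \ref{s5}. Three technical lemmas are proved in Appendix \ref{app}.

\section{Preliminary}\label{s2}

\subsection{Isothermal coordinates and Green functions}

After adding constants we may assume $\int V_ie^{u_i}dv_g=\rho_i$. Then \eqref{toda} reads
\begin{equation}\label{int}
u=\log\eps+A\,G\mu,\qquad \mu=Ve^u\,dv_g,
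\end{equation}
where $G\mu=\int G(\cdot,x)\,d\mu(x)$ and $\eps\in(0,\infty)^N$. We shall prescribe $\eps\in(0,1)^N$ and recover $\rho=\mu(\Sigma)$.

We treat two settings together. In the \emph{symmetric setting} of Theorems \ref{T1} and \ref{T2}, we freeze $\xi=\xi^*$ and choose coordinates in which $\fR$ is multiplication by a primitive $k$-th root of unity. In the \emph{free setting} of Theorem \ref{T3}, we put $k=1$ and let $\xi$ move near $\xi^*$. The coordinate at $\xi_j$ is then a translate of the one at $\xi_j^*$, so $\varphi_j(0)$ need not vanish when $\xi\ne\xi^*$. We write $D=\{|z|<r_0\}$ with $r_0<1$, and $D_j$ for the corresponding disc around $\xi_j$.

From $\Delta\varphi_j=-2K_ge^{\varphi_j}$ we get
\begin{equation}\label{DH}
\Delta\cH^j=e^{\varphi_j}\kappa .
\end{equation}
If all $\sigma^j=\bn$, the relation $n_i=1-\sum_{l<i}a_{il}n_l$ gives $\theta\cdot A\bn=2$. Writing $G(z,\zeta)=-\frac4\varrho\log|z-\zeta|+H(z,\zeta)$, we have $R(\zeta)=H(\zeta,\zeta)+2\varphi_j(\zeta)/\varrho$. The symmetry of $G$ therefore yields
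\begin{equation}\label{gradF}
\nabla_{\xi_j}\cF=\varrho(\xi_j)\,\nabla(\theta\cdot\cH^j)(0),
\end{equation}
with tangential derivatives at a boundary point. From now until the last step in the proof of Theorem \ref{T3}, all points are interior.

\subsection{Approximate solutions}

We work at one point and fix $w\ne1$. Define $E$ and $X$ in the real Cartan subalgebra by $\alpha_i(E)=1$ and $\eps_i=e^{-2\alpha_i(X)}$. As $r$ increases from $0$ to $1$, the point
\[
Y(r)=wX-(\log r)E
\]
moves from the dominant chamber to its image under $w$. It crosses the wall of $\beta\in\Inv(w)$ at $r=\exp(\beta(wX)/\hgt\beta)$ and crosses no other wall. We only use $X$ for which these radii are distinct, and we call them $\delta_1<\dots<\delta_L$. Put $\delta_0=0$ and $\delta_{L+1}=1$.

The successive chambers give a reduced word $w=s_{i_1}\cdots s_{i_L}$. Let $w_t=s_{i_1}\cdots s_{i_t}$. The $t$-th wall belongs to $\beta_t=w_{t-1}\alpha_{i_t}$, and
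\begin{equation}\label{nt}
n_t:=\hgt\beta_t=1-(A\sigma(w_{t-1}))_{i_t},\qquad \sigma_i(w)=\sum_{t:\,i_t=i}n_t .
\end{equation}
This description of the scales is taken from \cite{N2}. In Theorems \ref{T1} and \ref{T3} we use $w=s_1\cdots s_N$. Its only reduced word has $i_t=t$, and \eqref{nt} agrees with \eqref{n}.

Let $f_i$ be the Chevalley generators of the negative simple roots. Give the $i$-th fundamental representation a Hermitian product invariant under the compact form, and let $v_i$ be a unit highest weight vector. Let $p=(p_1,\dots,p_N)$ consist of complex polynomials of degree at most two with $p(0)$ real. Define $\Phi(z)$ in the simply connected group by
\[
\Phi'=\Phi\sum_ie^{p_i}f_i,\qquad \Phi(0)=1 .
\]
Put $\cT=\{t:n_t\ge3\}$. For $b=(b',b'')$ with $b'\in\C$ and $b''=(b_t)_{t\in\cT}\in\C^\cT$ set
\[
M(b)=\exp\Big(\sum_{t\in\cT}b_tf_{\beta_t}\Big)\exp(b'f_{\beta_2}).
\]
Here $f_{\beta_t}$ is a root vector for $-\beta_t$, normalized in Appendix \ref{app}. The factor containing $b'$ is present only in the free setting with $n_2=2$; otherwise we put $b'=0$. Our approximate solution is
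\begin{equation}\label{U}
U=\log4+2\re p-A\log\tau,\qquad \tau_i=\|M(b)e^{wX}\Phi(z)v_i\|^2 .
\end{equation}
This is the classical solution formula \cite{LeS,KLNW}. The case $p=0$, $b=0$ is the radial family of \cite{N1}.

We also define $p^{(0)}=p$ and
\begin{equation}\label{rec}
S_t=\log\Big(z^{-n_t}\int_0^z\zeta^{n_t-1}e^{p^{(t-1)}_{i_t}(\zeta)}d\zeta\Big),\qquad p^{(t)}=p^{(t-1)}-S_t\,A\be_{i_t},
\end{equation}
with $S_t(0)$ real. Throughout, $p$ and $b'$ stay in bounded sets and $b''$ is small. We take $r_0$ so small, depending on the bound for $p$, that the $S_t$ are holomorphic and bounded on $2D$. Put $\bar\eps=\max\eps_i$ and
\[
\fd=\bar\eps+\max_{1\le t\le L}\frac{\delta_t}{\delta_{t+1}},\qquad
\varpi(r)=\bar\eps r^2+\sum_{t=1}^L\min\Big(\frac r{\delta_t},\frac{\delta_t}r\Big)^2 .
\]
We always assume that $\fd$ is small. A sequence of parameters is \emph{separating} if the word is fixed, $(\eps,p,b)$ converges, and $\delta_t/\delta_{t+1}\to0$ for $1\le t\le L$. We do not require $\bar\eps\to0$.

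\begin{lemma}\label{LU}
We have $-\Delta U=Ae^U$, and the following hold with uniform constants.
\begin{itemize}
\item[a)] $|z|^2e^{U_i}\le C\varpi(|z|)$ in $D$, and $e^{U_i}\asymp\eps_i|z|^{-2(A\sigma(w))_i}$ for $|z|\ge\delta_L$.
\item[b)] Near $\p D$, the function $U-\log\eps$ is bounded in $C^1$. As $\bar\eps\to0$, it differs by $o(1)$ from $\log4+2\re p^{(L)}-2A\sigma(w)\log|z|$.
\item[c)] Along a separating sequence, $\delta_t^2e^{U(\delta_ty)}\to\cV_t(y)\be_{i_t}$ locally uniformly in $\C\setminus\{0\}$, where
\[
\cV_t=\frac{4|F_t'|^2}{(1+|F_t|^2)^2},\qquad F_t=\gamma_ty^{n_t}+B_t,\qquad \int_\C\cV_t=4\pi n_t .
\]
Here $\gamma_t=\gamma_t(p,b)>0$ and $B_t=B_t(b)\in\C$ are smooth functions.
\item[d)] $B_t=b_t+O(|b''|^2)$ for $t\in\cT$. If $b''=0$, then $B_2=b'$ and all other $B_t$ vanish.
\item[e)] If $p$ is invariant under rotation by $2\pi/k$, $b'=0$, and $b_t=0$ whenever $k\nmid n_t$, then $U$ is invariant.
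\end{itemize}
\end{lemma}

Let $Tp$ be the Taylor polynomial of degree two of $p^{(L)}$. For $l=0,1,2$ define linear maps of $\C^N$ by
\[
L_{l,t}\,x=x-\frac{n_t}{n_t+l}\,x_{i_t}A\be_{i_t}.
\]
In the free setting with $n_2=2$, put $\bd=L_{2,N}\cdots L_{2,3}A\be_2$.

\begin{lemma}\label{LT}
\begin{itemize}
\item[a)] In the symmetric setting, $T$ is an affine bijection of the space $\cP$ of invariant $p$.
\item[b)] In the free setting, $T$ maps a suitable linear space $\cP$ diffeomorphically onto
\[
\{\hat p:\ \theta\cdot\hat p'(0)=0,\ q(\hat p)=0\}.
\]
The condition on $q$ is omitted if $n_2\ne2$. If $n_2=2$, then $q(\hat p+c\,\bd z^2)=q(\hat p)+4c$ for all $\hat p$ and all $c\in\C$.
\end{itemize}
\end{lemma}

\section{The limiting linearized operator}\label{s3}

For a function $f$ on $\C$ let $f_l^*=\sup\{|f(y)|:2^l\le|y|<2^{l+1}\}$ and $[f]=\sum_{l\in\mathbb Z}f_l^*$. Functions on $D$ are extended by zero. When $[f]<\infty$, define the area integrals
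\[
\cK f(z)=-\frac1{2\pi}\int\re\Big(\log\Big(1-\frac zy\Big)+\frac zy+\frac{z^2}{2y^2}\Big)f(y)\,dy,\qquad
\iota(f)=-\frac1{8\pi}\int\frac{f(y)}{y^2}\,dy .
\]
Then $-\Delta\cK f=f$, and $\cK[f(\cdot/\delta)](z)=\delta^2\cK f(z/\delta)$. Note that $[\varpi1_D]\le C$.

\begin{lemma}\label{LK}
We have $|\cK f|\le C[f]|z|^2$. Moreover $\cK f=o(|z|^2)$ at $0$, and $\cK f=2\re(\iota(f)z^2)+o(|z|^2)$ at infinity.

Along a separating sequence, let $f:D\to\R^N$ satisfy $|f|\le C\varpi$ and $f(\delta_t\,\cdot)\to f^t\be_{i_t}$ locally uniformly in $\C\setminus\{0\}$ for each $t$. Put $\vartheta^t=\sum_{t'\le t}\iota(f^{t'})A\be_{i_{t'}}$. Then, locally uniformly,
\begin{equation}\label{limK}
\delta_t^{-2}A\cK f(\delta_ty)\to\cK f^t(y)\,A\be_{i_t}+2\re(\vartheta^{t-1}y^2).
\end{equation}
If also $\bar\eps\to0$, then $A\cK f\to2\re(\vartheta^Lz^2)$ uniformly in $D$. If in addition all $f^t$ vanish, then $[f]\to0$.
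\end{lemma}

We next study one bubble. Let $F=\gamma y^n+B$, let $\cV$ be the associated density, and put $Z=\bar F/(1+|F|^2)$. This is the pull-back of a first spherical harmonic, so $\Delta Z+2\cV Z=0$. Fix a smooth radial $\chi\ge0$, $\chi\not\equiv0$, supported in $1<|y|<2$, and set $\Xi_\lambda=\chi\re(\lambda y^n)$. When $B=0$, the number
\[
\Lambda=\int\Xi_\lambda\bar Z
\]
is a positive multiple of $\bar\lambda$. Hence $\lambda\mapsto\Lambda$ is invertible for small $B$.

For $n\ge2$ define
\[
\cE_n(B)=\frac1\pi\int_\C\frac{|\zeta-B|^{2/n}}{(1+|\zeta|^2)^2}\,d\zeta .
\]
This function is smooth and radial, and $\Delta\cE_n>0$. Thus $\bar\p\cE_n(B)$ equals $B$ times a positive continuous function. The function $\cE_2$ has positive definite Hessian and its slope tends to $1$ at infinity. Therefore $2\p\cE_2$ is a diffeomorphism from $\C$ onto the open unit disc.

\begin{lemma}\label{Lone}
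Let $c\in\R$ and $\lambda\in\C$, with $\lambda=0$ if $n\le2$. Let a real function $\Psi$ solve
\begin{equation}\label{lim}
-\Delta\Psi=2\cV(\Psi+c|y|^2)+2\Xi_\lambda\quad\text{in }\C .
\end{equation}
Assume $\Psi=2\re(\vartheta^-y^2)+o(|y|^2)$ at $0$ and $\Psi=2\re(\vartheta^+y^2)+o(|y|^2)$ at infinity.
\begin{itemize}
\item[a)] If $n\ge3$, then $\Lambda=c\,\mathsf e\,B$, where $\mathsf e>0$ depends continuously on $(\gamma,B)$.
\item[b)] If $n=2$, then $\vartheta^+=c\,\p\cE_2(B)$.
\item[c)] If $n\ne2$ and $B=0$, then $\vartheta^+=\frac{2-n}{2+n}\vartheta^-$.
\item[d)] Let $c=0$ and $\vartheta^-=0$. If $n\ge3$, assume also that $B$ is small and $\int\Psi\chi\bar y^n=0$. Then $\lambda=0$ and $\Psi=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n\ge2$. The substitution $\zeta=F(y)$ and an integration by parts give
\[
\int\cV|y|^2Z=4n\gamma^{-2/n}\int\frac{|\zeta-B|^{2/n}\,\bar\zeta}{(1+|\zeta|^2)^3}\,d\zeta=-2\pi n\gamma^{-2/n}\p\cE_n(B).
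\]
Multiplying \eqref{lim} by $Z$, we obtain
\[
\lim_{r\to\infty}\int_{|y|=r}(Z\p_r\Psi-\Psi\p_rZ)=4\pi n\gamma^{-2/n}c\,\p\cE_n(B)-2\bar\Lambda .
\]
The expansion of $\Psi$ at infinity may be differentiated, by scaled elliptic estimates, and $Z\sim\gamma^{-1}y^{-n}$. So the left side is $0$ for $n\ge3$ and $8\pi\vartheta^+/\gamma$ for $n=2$. This proves a) and b).

In case c), the second Fourier mode of $\Psi$ solves the homogeneous equation. The solution regular at $0$ is a multiple of
\[
y^2\,\frac{(2+n)+(2-n)|F|^2}{(2+n)(1+|F|^2)},
\]
which gives the claim.

In case d), part a) gives $\lambda=0$. Suppose $\Psi\ne0$. It is real-analytic, and its lowest Taylor term is $\re(ay^l)$ with $a\ne0$ and $l\ge3$. As in \cite{LWY}, consider the linearized invariant
\[
\Omega=\p^2\Psi-\p\log\cV\;\p\Psi .
\]
Since $\Delta\log\cV=-2\cV$ away from $0$, we have $\bar\p\Omega=0$ there. The function $\Omega$ is bounded at infinity, and
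\[
\Omega=\tfrac a2\,l(l-n)y^{l-2}+O(|y|^{l-1})\quad\text{at }0 .
\]
Liouville's theorem gives $\Omega=0$, so $l=n$. This is impossible for $n\le2$.

For $n\ge3$, the argument shows that the homogeneous solutions with the stated behavior form a real space of dimension at most two. That space contains
\[
\re\Big(a\,\frac{(F-B)(1+B\bar F)}{1+|F|^2}\Big),\qquad a\in\C,
\]
because these are pull-backs of first spherical harmonics. The orthogonality condition forces $a=0$ when $B=0$, and hence also for small $B$.
\end{proof}

Let $\cX$ be the space of continuous $\psi:\bar D\to\R^N$ with $\|\psi\|=\sup|\psi|/|z|^2<\infty$. For $\lambda\in\C^\cT$ put
\[
\Xi(\lambda)=\sum_{t\in\cT}\chi(z/\delta_t)\re\big(\lambda_t(z/\delta_t)^{n_t}\big)\be_{i_t}.
\]
We impose the conditions
\begin{equation}\label{orth}
\int\psi_{i_t}(\delta_ty)\chi(y)\bar y^{n_t}\,dy=0,\qquad t\in\cT .
\end{equation}

\begin{proposition}\label{Plin}
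If $\fd$ and $|b''|$ are small, then for each $h\in\cX$ there is a unique pair $(\psi,\lambda)\in\cX\times\C^\cT$ satisfying \eqref{orth} and
\[
\psi=A\cK\big(e^U\psi+\Xi(\lambda)\big)+h .
\]
Moreover $\|\psi\|+|\lambda|\le C\|h\|$, with $C$ independent of $\eps$, $p$ and $b$.
\end{proposition}

\begin{proof}
Suppose that the estimate fails. Then there is a separating sequence with $\bar\eps\to0$, $\|\psi\|+|\lambda|=1$ and $\|h\|\to0$. Put $f=e^U\psi+\Xi(\lambda)$. By Lemma \ref{LU} a), $|f|\le C\varpi$.

The functions $\delta_t^{-2}(\psi-h)(\delta_t\,\cdot)$ are locally bounded and have bounded Laplacians, so we may assume that they converge locally uniformly. Let $\Psi_t$ be the $i_t$-th component of the limit. Lemma \ref{LK} applies with $f^t=\cV_t\Psi_t+\Xi_{\lambda_t}$, where $\lambda_t$ now denotes the limit and is zero for $t\notin\cT$. By \eqref{limK}, $\Psi_t$ solves \eqref{lim} with
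\[
c=0,\qquad \vartheta^-=\vartheta^{t-1}_{i_t},\qquad \vartheta^+=\vartheta^t_{i_t}.
\]
We argue from the innermost bubble outward, starting from $\vartheta^0=0$. If $\vartheta^{t-1}=0$, Lemma \ref{Lone} d) gives $\lambda_t=0$ and $\Psi_t=0$. Then $f^t=0$ and $\vartheta^t=0$. Thus $\lambda\to0$ and $[f]\to0$, whence $\|\psi\|\to0$. This is a contradiction.

For fixed parameters $e^U$ is bounded. By \eqref{K1} below, the functions $\cK(e^U\psi)$ with $\|\psi\|\le1$ are uniformly $O(|z|^3)$. They are also equicontinuous, so they form a precompact subset of $\cX$. The problem is therefore Fredholm of index zero, and existence follows from uniqueness.
\end{proof}

\section{Nonlinear problem}\label{s4}

\subsection{The problem near one point}

Let $Q$ range over a bounded subset of $C^{1/2}(\bar D;\R^N)$. We solve
\begin{equation}\label{loc}
\psi=A\cK(\hat\mu-e^U),\qquad \hat\mu=e^{U+|z|^2Q+\psi}+\Xi(\lambda),
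\end{equation}
together with \eqref{orth}. For $t\in\cT$ let $\Lambda_t$ be the number $\Lambda$ associated with $\lambda_t$ and $F_t$. It vanishes only if $\lambda_t=0$. Set
\[
\vartheta(c,b')=\tfrac12\,c\,\p\cE_2(b')\,\bd
\]
in the free setting with $n_2=2$, and $\vartheta(c,b')=0$ otherwise.

\begin{proposition}\label{Ploc}
There are $\fd_0,C>0$ such that, for $\fd\le\fd_0$, the problem \eqref{loc}, \eqref{orth} has a unique solution with $\|\psi\|+|\lambda|\le C$. It depends continuously on $(p,b,Q)$. Along a separating sequence,
\begin{equation}\label{Lam}
\Lambda_t=Q_{i_t}(0)\,\mathsf e_t\,B_t(b)+o(1),\qquad t\in\cT,
\end{equation}
where $\mathsf e_t\asymp1$. If also $\bar\eps\to0$ and $b''\to0$, then uniformly in $D$
\begin{equation}\label{psi}
\psi=2\re\big(\vartheta(Q_2(0),b')z^2\big)+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Write $\mathsf v=|z|^2Q+\psi$. Then \eqref{loc} is the equation of Proposition \ref{Plin} with
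\[
h=A\cK\big(e^U|z|^2Q\big)+A\cK\big(e^U(e^{\mathsf v}-1-\mathsf v)\big).
\]
The first term is bounded in $\cX$. Since $[|z|^4e^U]\le C\fd$, the second term has norm and Lipschitz constant $O(\fd)$ on each fixed ball of $\cX$. The contraction principle gives existence, uniqueness and continuity.

Now rescale as in the proof of Proposition \ref{Plin}, with $f=\hat\mu-e^U$. The limit $\Psi_t$ solves \eqref{lim} with $c=\lim Q_{i_t}(0)$, so Lemma \ref{Lone} a) gives \eqref{Lam}.

For \eqref{psi}, note that $\vartheta^t=\vartheta^{t-1}+\frac12(\vartheta^+-\vartheta^-)A\be_{i_t}$, and use Lemma \ref{LU} d) and Lemma \ref{Lone} b), c). If $b'$ is absent, all $B_t$ vanish in the limit, and so do all $\vartheta^t$. Otherwise
\[
\vartheta^1=0,\qquad \vartheta^2=\tfrac12Q_2(0)\,\p\cE_2(b')A\be_2,\qquad \vartheta^t=L_{2,t}\vartheta^{t-1}\quad(t\ge3).
\]
Lemma \ref{LK} now gives \eqref{psi}.
\end{proof}

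\subsection{Matching with the surface}

We carry out this construction at every point, with the same $\eps$, and add a superscript $j$. Now $\fd$ denotes the largest of the $m$ corresponding numbers. The unknown is
\[
\bx=\big(\xi,\ (p^j,b^j,Q^j)_{j=1}^m,\ \phi\big),\qquad p^j\in\cP,\quad \phi\in C(\Sigma;\R^N).
\]
Call $(j,t)$ \emph{resonant} if $n_t^j\ge3$ and $k\mid n_t^j$. The components of $b''$ that are not resonant are set to zero. In the symmetric setting we take $Q^j$ and $\phi$ invariant. Lemma \ref{LU} e) and uniqueness then show that $\psi^j$ is invariant and that $\lambda_t^j=0$ unless $(j,t)$ is resonant.

Define a vector measure $\mu$ by
\[
\mu=\hat\mu^j\,dz\ \text{ on }D_j,\qquad \mu=\eps Ve^\phi\,dv_g\ \text{ on }\Sigma\setminus\textstyle\bigcup_jD_j,
\]
where $dz$ is Euclidean area. Put $\rho=\mu(\Sigma)$ and $\mu_0=4\pi\sum_j\sigma^j\delta_{\xi_j}$. Consider a separating sequence with $\bx$ bounded and $\xi$ convergent. By Lemma \ref{LU} a), c), the mass of $\mu$ in $\{|z|<r\}\subset D_j$ is $4\pi\sigma^j+O(r^2)+o(1)$. Hence
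\begin{equation}\label{res}
\mu\rightharpoonup\mu_0+\mu^{\rm res},\qquad
\frac{d\mu_i^{\rm res}}{dv_g}\asymp(\lim\eps_i)\prod_jd_g(\cdot,\xi_j)^{-2(A\sigma^j)_i},
\end{equation}
with constants independent of $\lim\eps$. Away from the points, the density of $\mu$ is $O(\bar\eps)$.

Set $u=\log\eps+AG\mu$ and
\[
P^j=u+\log V+\varphi_j-U^j-\psi^j\quad\text{on }\bar D .
\]
The densities $\hat\mu^j$ and $e^{U^j}$ cancel in $\Delta P^j$, leaving
\begin{equation}\label{DP}
\Delta P^j=e^{\varphi_j}\big(\kappa+A(\rho-\rho^0)\big).
\end{equation}
Near $\p D$, the functions $u-\log\eps$, $U^j-\log\eps$ and $\psi^j$ are uniformly bounded in $C^1$. The right side of \eqref{DP} is uniformly Lipschitz. So $P^j$ is bounded in $C^1(\bar D)\cap C^{2,3/4}(\frac12D)$, and Taylor's formula gives
\begin{equation}\label{cpt}
\|\Pi P^j\|_{C^{3/4}(\bar D)}\le C .
\end{equation}
We shall compare $P^j$ with
\[
P_0^j=\cH^j-\log4-2\re\Big((p^j)^{(L)}+\vartheta\big(\tfrac14\Delta\cH_2^j(0),b'^{\,j}\big)z^2\Big).
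\]

Fix a cutoff $\chi_0$ that vanishes near the $\xi_j^*$ and equals $1$ outside the discs $\frac12D_j$. In the symmetric setting take it invariant. Let $\varsigma_t^j=\pm1$ be signs, to be chosen later. Define
\begin{align*}
\bF_1(\bx)&=\big(JP^j,\ \ \varsigma_t^j\Lambda_t^j,\ \ Q^j-\Pi P^j,\ \ \phi-\chi_0AG\mu\big),\\
\bF_0(\bx)&=\big(JP_0^j,\ \ B_t^j,\ \ Q^j-\Pi P_0^j,\ \ \phi-\chi_0AG\mu_0\big),
\end{align*}
where the second entries run over resonant pairs. Put $\bF_s=s\bF_1+(1-s)\bF_0$.

By Lemma \ref{LT}, the first two entries have the same total dimension as the variables $(\xi,p,b)$. By \eqref{cpt} and the $C^1$ bound for $\chi_0G\mu$, each $\bF_s$ is a compact perturbation of the identity once these finite-dimensional spaces are identified.

A zero of $\bF_1$ gives a solution of \eqref{int}. Indeed, at such a zero all $\lambda_t^j$ vanish, $P^j=|z|^2Q^j$, and $\phi=u-\log\eps$ outside the discs. Thus $\mu=Ve^u\,dv_g$ everywhere, and $u$ is smooth by elliptic regularity.

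\begin{lemma}\label{Lmodel}
In the symmetric setting, and in the free setting under the hypotheses of Theorem \ref{T3}, $\bF_0$ has an isolated zero $\bx^*$ with $\xi=\xi^*$, $b''=0$ and nonzero Leray--Schauder index.
\end{lemma}

\begin{proof}
The last two equations express $Q$ and $\phi$ in terms of $(\xi,p)$ and do not affect the index. By Lemma \ref{LU} d), the second equation has the nondegenerate zero $b''=0$. The first equation is
\begin{equation}\label{jet}
J\cH^j-\log2-\vartheta\big(\tfrac14\Delta\cH_2^j(0),b'^{\,j}\big)z^2-Tp^j=0 .
\end{equation}
In the symmetric setting it has a unique nondegenerate solution, by Lemma \ref{LT} a).

In the free setting, apply $\theta$ to the coefficient of $z$ in \eqref{jet}. The result is $\theta\cdot\p\cH^j(0)$. It depends only on $\xi$, and by \eqref{gradF} it is $\nabla_{\xi_j}\cF$ up to a fixed linear isomorphism. Consider the remaining components at $\xi=\xi^*$. If $n_2=2$, Lemma \ref{LT} b) shows that they can be solved for $p^j$ exactly when
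\[
q(\cH^j)=\tfrac14\kappa_2(\xi_j^*)\cdot2\p\cE_2(b'^{\,j}).
\]
By hypothesis ii), this equation has a unique nondegenerate solution $b'^{\,j}$. Then $p^j$ is determined uniquely and nondegenerately, as it also is when $n_2\ne2$.

We may freeze $\xi$ at $\xi^*$ in these remaining components by a homotopy, since the gradient equation forces $\xi=\xi^*$ throughout. By the product formula, the index equals the local degree of $\nabla\cF$ up to sign.
\end{proof}

Equation \eqref{jet} does not involve $r_0$. We first solve it, then fix $r_0$, and then fix a small closed ball $\cO$ around $\bx^*$ in which $\bF_0$ has no other zero. Finally we take $\fd_0$ from Proposition \ref{Ploc}.

By \eqref{DH} and \eqref{DP}, every zero of $\bF_s$ satisfies
\begin{equation}\label{Q0}
4Q^j(0)=e^{\varphi_j(0)}\big(\kappa(\xi_j)+sA(\rho-\rho^0)\big).
\end{equation}
By \eqref{Lam}, along a separating sequence of zeros in $\cO$ we have, for resonant $(j,t)$,
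\begin{equation}\label{B0}
\big(s\,\varsigma_t^jQ_{i_t}^j(0)\,\mathsf e_t^j+1-s\big)B_t^j\to0 .
\end{equation}

\begin{proposition}\label{Pdeg}
Let $\eps=\eps(\eta)$ be such that $\fd\to0$ as $\eta\to0$. Assume that $b''\to0$ as $\eta\to0$, uniformly over all zeros of $\bF_s$ in $\cO$ with $s\in[0,1]$. Then \eqref{int} has a solution for every small $\eta$, and these solutions blow up with masses $\sigma^j$ at $\xi_j^*$.
\end{proposition}

\begin{proof}
Take any sequence of such zeros with $\eta\to0$. By \eqref{res}, $\rho\to\rho^0$ and $G\mu-G\mu_0\to0$ locally uniformly away from the points. By \eqref{Q0}, $Q^j(0)-\frac14\Delta\cH^j(0)\to0$. Lemma \ref{LU} b) and \eqref{psi} now give $P^j-P_0^j\to0$ on $\p D$. Also $\Delta(P^j-P_0^j)\to0$ uniformly, so $P^j-P_0^j\to0$ in $\bar D$.

The bounds leading to \eqref{cpt} then give $J(P^j-P_0^j)\to0$ and $\Pi(P^j-P_0^j)\to0$ in $C^{1/2}$. Together with $b''\to0$, this shows that $\bF_0(\bx)\to0$. Since $\bF_0$ is proper on $\cO$, we get $\bx\to\bx^*$.

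Consequently the homotopy has no zero on $\p\cO$ for small $\eta$. By Lemma \ref{Lmodel}, $\bF_1$ has a zero in $\cO$. These zeros converge to $\bx^*$, and \eqref{res} gives \eqref{blow}.
\end{proof}

\section{Proof of main results}\label{s5}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $w^j=s_1\cdots s_N$. Fix a small $\eta>0$, put
\[
\eps_i=\eta^i\quad(i<N),
\]
and let $\eps_N\to0$ first. We have $-w^{-1}\beta_t=s_N\cdots s_{t+1}\alpha_t$. The coefficient of $\alpha_N$ in this root is $c_t=\prod_{l=t}^{N-1}|a_{l,l+1}|$. Therefore
\[
\delta_t=C_t(\eta)\,\eps_N^{c_t/(2n_t)} .
\]
The exponents are positive and strictly decreasing in $t$. So the limit $\eps_N\to0$ is separating, and $\fd\to\eta$.

For $i<N$ we have $(A\bn)_i\le0$. By \eqref{res}, uniformly on $\cO$,
\[
\rho_N-\rho_N^0=o(1),\qquad C^{-1}\eta^i+o(1)\le\rho_i-\rho_i^0\le C\eta^i+o(1)\quad(i<N),
\]
with $C$ independent of $\eta$. In $(A(\rho-\rho^0))_i$ the term with index $i-1$ dominates. Hence, for $\eta$ small and then $\eps_N$ small,
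\begin{equation}\label{sign}
-C'\eta\le\big(A(\rho-\rho^0)\big)_i\le-\eta^{i-1}/C',\qquad 2\le i\le N .
\end{equation}

A resonant pair has $t\ge2$. Let $\varsigma_t^j=1$ if $\kappa_t(\xi_j^*)>0$, and $\varsigma_t^j=-1$ otherwise. By \eqref{Q0} and \eqref{sign}, every zero of $\bF_s$ satisfies
\[
\varsigma_t^jQ_t^j(0)\ge s\,c(\eta)\quad\text{with }c(\eta)>0,
\]
even when $\kappa_t(\xi_j^*)=0$. Thus, for fixed $\eta$, the bracket in \eqref{B0} has a positive lower bound independent of $s$. By Lemma \ref{LU} d), $b''\to0$ uniformly over the zeros as $\eps_N\to0$.

We can therefore choose $\eps_N=\eps_N(\eta)$ so small that $\fd\le2\eta$ and $|b''|\le\eta$ at every zero. Proposition \ref{Pdeg} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Distinct positive roots are not proportional. So there is $X_0$ in the open dominant chamber such that, for each $j$, the numbers $\beta(w^jX_0)/\hgt\beta$ with $\beta\in\Inv(w^j)$ are distinct. Take $X=X_0/\eta$. Then $\fd\to0$ and $\rho\to\rho^0$ as $\eta\to0$.

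If $(j,t)$ is resonant, then $\kappa_{i_t}(\xi_j^*)\ne0$ by hypothesis. Let $\varsigma_t^j$ be its sign. By \eqref{Q0}, the bracket in \eqref{B0} has a positive lower bound. Hence $b''\to0$, and Proposition \ref{Pdeg} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If all points are interior, repeat the preceding proof in the free setting with $w^j=s_1\cdots s_N$. Take $\cO$ so small that $\kappa_i(\xi_j)$ stays away from zero for $i\ge2$.

Now let $\xi_j^*\in\p\Sigma$. We use a half-disc coordinate and translate it along the real axis. Since $\p_{\nu_g}\varphi_j=2k_g$, hypothesis iii) says that $\log V+\varphi_j$ has zero normal derivative. The same then holds for $\cH^j$. Their even extensions to $D$ are $C^{2,1}$, and $J\cH^j$ has real coefficients.

We restrict $p^j$ and $b^j$ to be real and $Q^j$ to be even under $z\mapsto\bar z$. The vectors and root vectors chosen in Appendix \ref{app} belong to the real forms generated by the $f_i$, so $U^j$ is even and the $B_t^j$ are real. By uniqueness, $\psi^j$ is even and $\lambda_t^j$, $\Lambda_t^j$ are real.

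In the definition of $\mu$ we use the restriction of $\hat\mu^j$ to the half-disc. It carries the limiting mass $2\pi\sigma^j=\frac12\varrho(\xi_j)\sigma^j$, and we change $\mu_0$ accordingly. Since $u$ satisfies the Neumann condition, the even extension of $P^j$ solves \eqref{DP} in $D$ with a Lipschitz right side. That is all the regularity used in Section \ref{s4}.

Lemma \ref{LT} b) holds for real coefficients because $T$ is defined over $\R$. Also $2\p\cE_2$ maps $\R$ diffeomorphically onto $(-1,1)$. Thus the proofs of Lemma \ref{Lmodel} and Proposition \ref{Pdeg} apply with real variables at the boundary points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We work near one blow-up point and omit its index. Normalize $u$ as in \eqref{int}. Put $v=u+\log V+\varphi$ and $h=A^{-1}\p v$, with $h_0=h_{N+1}=0$. Then
\[
4\bar\p h_i=\mathsf g_i-e^{v_i},\qquad \p e^{v_i}=(Ah)_ie^{v_i},
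\]
where $\mathsf g=e^\varphi(A^{-1}\kappa+\rho-\rho^0)$ converges smoothly. Let $\mathsf m_i=\frac1{4\pi}\mu_i|_D$, so that $\mathsf m_i\rightharpoonup n_i\delta_0$. By \eqref{int},
\begin{equation}\label{cauchy}
h_i(z)=-\int\frac{d\mathsf m_i(x)}{z-x}+\mathsf r_i(z),\qquad \mathsf r\to A^{-1}\p\cH\quad\text{in }C^\infty_{\rm loc}(D).
\end{equation}
Along a subsequence the limits
\[
I_{il}=\lim\iint\frac{\bar x-\bar y}{x-y}\,d\mathsf m_i(x)\,d\mathsf m_l(y)
\]
exist, and $|I_{il}|\le n_in_l$.

\medskip\noindent{\bf Step 1.} {\it Concentration of quadratic expressions.}
Let $\chi_r$ be the dilation to scale $r$ of a radial cutoff equal to $1$ near $0$. Write $\langle f\rangle=\lim_{r\to0}\lim\int\chi_rf$, where the inner limit is along the sequence. For any smoothly convergent coefficient $c$,
\begin{equation}\label{defect}
\langle ch_i\rangle=\langle c\,\p h_i\rangle=0,\qquad \langle ch_ih_l\rangle=-\pi c(0)I_{il}.
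\end{equation}
The first two identities follow from the $L^1_{\rm loc}$ convergence in \eqref{cauchy} and from $\int z^{-1}\p\chi_r=0$.

For the third, only the product of the two Cauchy transforms matters. Let $\Gamma(x)=\int\chi_rc\,(z-x)^{-1}dz$. By partial fractions, that product contributes
\[
\iint\frac{\Gamma(x)-\Gamma(y)}{x-y}\,d\mathsf m_i\,d\mathsf m_l\ \longrightarrow\ n_in_l\,\p\Gamma(0)+I_{il}\,\bar\p\Gamma(0).
\]
Since $\p\Gamma(0)=O(r)$ and $\bar\p\Gamma(0)=-\pi c(0)$, we obtain \eqref{defect}.

\medskip\noindent{\bf Step 2.} {\it The quadratic and cubic invariants.}
Put $\ell_i=i(Ah)_i-h_{i+1}+h_{i-1}$, where $i$ is the summation index, and
\begin{align*}
W_2&=\sum_i\big(\p h_i-\tfrac12h_i(Ah)_i\big),\\
W_3&=\sum_i\big(h_ih_{i+1}(h_i-h_{i+1})+\ell_i\,\p h_i-i\,\p^2h_i\big).
\end{align*}
When we apply $\bar\p$, the terms containing $e^{v_i}$ cancel, and
\begin{align*}
4\bar\p W_2&=\sum_i\big(\p\mathsf g_i-\mathsf g_i(Ah)_i\big),\\
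4\bar\p W_3&=\sum_i\Big(\mathsf g_i\big((h_{i+1}-h_{i-1})(Ah)_i+i\,\p(Ah)_i\big)+\ell_i\,\p\mathsf g_i-i\,\p^2\mathsf g_i\Big).
\end{align*}

Away from $0$, $h$ converges smoothly to $-\bn/z+A^{-1}\p\cH$. For $W=W_2$, $\bar zW_2$ or $W_3$, the limit therefore has an expansion in monomials $z^a\bar z^{a'}$ with $a'\ge0$. Let $\Res W$ be the coefficient of $1/z$. Integrating by parts and averaging over circles gives $\langle\bar\p W\rangle=\pi\Res W$. With \eqref{defect}, the three choices of $W$ yield
\begin{gather}
\sum_ii\,\p\cH_i(0)=0,\qquad \sum_{i,l}a_{il}I_{il}=0,\label{W2}\\
4\Res W_3=-\sum_{i,l}(A^{-1}\kappa)_i\,a_{il}\,(I_{i+1,l}-I_{i-1,l}).\label{W3}
\end{gather}
Here $\kappa$ is evaluated at the point, and $I_{0,l}=I_{N+1,l}=0$. By \eqref{gradF}, the first identity says that $\nabla\cF=0$.

Substituting the limit of $h$ into $W_3$ gives
\begin{equation}\label{ResW}
\Res W_3=-\sum_ii(i-1)\,\p^2\cH_i(0)+\mathcal Q(x),\qquad x=A^{-1}\p\cH(0),
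\end{equation}
where $\mathcal Q$ is a quadratic form. For $N=2$ it is $x_2^2+2x_1x_2-2x_1^2$.

\medskip\noindent{\bf Step 3.} {\it The counterexample.}
On the round sphere, with ambient coordinates $(X_1,X_2,X_3)$, take
\[
\log V_2=\mathsf t\,(X_1^2-X_2^2),\qquad \log V_1=X_3-2\log V_2,\qquad V_i=1\quad(i\ge3).
\]
These functions are invariant under the rotation by $\pi$ about the $X_3$-axis. For $m=1$, the function $\cF$ is a positive multiple of $X_3$ plus a constant. So blow-up can occur only at a pole.

At a pole, $\kappa$ does not depend on $\mathsf t$, and \eqref{W3} bounds $|\Res W_3|$ independently of $\mathsf t$. In a stereographic coordinate we have $\p\cH(0)=0$, $|\p^2\cH_2(0)|=|\mathsf t|$, and $\p^2\cH_i(0)=0$ for $i\ge3$. Hence $|\Res W_3|=2|\mathsf t|$ by \eqref{ResW}. This is impossible for large $\mathsf t$, which proves ii).

\medskip\noindent{\bf Step 4.} {\it The sharp constant for $N=2$.}
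The first identity in \eqref{W2} gives $x_2=0$. So $\p\cH_2(0)=-x_1$ and $\Res W_3=-2q(\cH)$. We show below that $I_{11}=0$. Then \eqref{W2} gives $I_{22}=I_{12}$, and \eqref{W3} becomes
\[
-8q(\cH)=\kappa_2I_{12}.
\]
Since $|I_{12}|\le2$, part i) follows.

Choose a radius for which the largest $\mu_1$-mass of a disc of that radius, centered in $\frac12\bar D$, equals $\pi$. This radius tends to zero. Rescale a maximizing disc to the unit disc, and call the rescaled solutions $\tilde v_i$. Then $-\Delta\tilde v_1\le2e^{\tilde v_1}+1$, and the right side has mass at most $3\pi<4\pi$ on unit discs. The Brezis--Merle estimate \cite{BM} shows that $\tilde v_1$ is locally bounded above. It has mass $\pi$ in the unit disc and its Laplacian is locally bounded in $L^1$. So it converges in $L^1_{\rm loc}$ to some $\tilde v$ with $\int e^{\tilde v}\le4\pi$.

Now $-\Delta\tilde v_2=2e^{\tilde v_2}+O(1)$ locally. By \cite{BM,LS}, one of the following holds along a subsequence.
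\begin{itemize}
\item The measures $e^{\tilde v_2}dy$ concentrate mass at least $4\pi$ at some point. Then the circular mean $\mathsf a(r)$ of $\tilde v$ satisfies $-r\mathsf a'(r)\le(8\pi-4\pi)/2\pi=2$ for large $r$. By Jensen's inequality this contradicts $e^{\tilde v}\in L^1$.
\item The functions $\tilde v_2$ are locally bounded. Then the limit is an entire finite-mass solution of the $SU(3)$ system. Both of its masses equal $8\pi$ by \cite{JW}, again a contradiction.
\item The functions $\tilde v_2$ tend to $-\infty$ locally uniformly. Then $-\Delta\tilde v=2e^{\tilde v}$. By \cite{CL}, $e^{\tilde v}$ is radial about some point and has mass $4\pi$.
\end{itemize}
Only the last case occurs, and no mass is lost in it. Hence the rescaled $\mathsf m_1$ converge in total variation to a radial measure. The kernel defining $I_{11}$ is bounded, is invariant under translations and dilations, and changes sign under a rotation by $\pi/2$. Therefore $I_{11}=0$.
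\end{proof}

\appendix
\section{Technical estimates}\label{app}

\begin{proof}[Proof of Lemma \ref{LU}]
{\bf Step 1.} {\it The equation.}
The vectors $v_i\wedge f_iv_i$ and $\bigotimes_{l\ne i}v_l^{\otimes(-a_{il})}$ are unit highest weight vectors of the same weight $2\omega_i-\alpha_i$. They therefore generate unitarily equivalent representations. Also
\begin{equation}\label{pl}
\Phi v_i\wedge(\Phi v_i)'=e^{p_i}\,\Phi(v_i\wedge f_iv_i).
\end{equation}
For a holomorphic vector function $\mathbf v$ we have $\Delta\log\|\mathbf v\|^2=4\|\mathbf v\wedge\mathbf v'\|^2/\|\mathbf v\|^4$. Hence
\[
\Delta\log\tau_i=4|e^{p_i}|^2\prod_l\tau_l^{-a_{il}}=e^{U_i},
\]
and $-\Delta U=Ae^U$.

\medskip\noindent{\bf Step 2.} {\it Extremal coefficients.}
Expanding $\Phi$ in iterated integrals shows that the component of weight $\nu$ of $\Phi(z)v_i$ is $O(|z|^{\hgt(\omega_i-\nu)})$. We claim that there are unit vectors $v_{i,t}$ of weight $w_t\omega_i$, independent of $p$, such that
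\begin{equation}\label{coef}
c_{i,t}(z):=\langle\Phi(z)v_i,v_{i,t}\rangle=\prod_{t'\le t,\ i_{t'}=i}z^{n_{t'}}e^{S_{t'}(z)} .
\end{equation}
The Hermitian product is linear in its first argument.

Start with $v_{i,0}=v_i$, and keep $v_{l,t}=v_{l,t-1}$ for $l\ne i_t$. For $i=i_t$, pair \eqref{pl} with the image of $v_i\wedge f_iv_i$ under a unitary representative of $w_{t-1}$. By the equivalence in Step 1, and with a suitable phase for $v_{i,t}$,
\[
c_{i,t-1}c_{i,t}'-c_{i,t-1}'c_{i,t}=e^{p_i}\prod_{l\ne i}c_{l,t-1}^{-a_{il}} .
\]
By induction and \eqref{nt}, this says $(c_{i,t}/c_{i,t-1})'=z^{n_t-1}\exp p_i^{(t-1)}$. The quotient vanishes at $0$ by the order estimate above, which proves \eqref{coef}.

We normalize $f_{\beta_t}$ by $f_{\beta_t}v_{i_t,t-1}=v_{i_t,t}$. For $t'\le t$ the root $w_t^{-1}\beta_{t'}$ is negative, so
\begin{equation}\label{kill}
f_{\beta_{t'}}v_{i,t}=0\qquad(t'\le t).
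\end{equation}

\medskip\noindent{\bf Step 3.} {\it Parts a) and b).}
Let $r=|z|\in[\delta_t,\delta_{t+1}]$. The component of weight $\nu$ of $e^{wX}\Phi v_i$ is $O(r^{\hgt\omega_i}e^{\nu(Y(r))})$. The exponent is largest for $\nu=w_t\omega_i$, and \eqref{coef} gives a matching lower bound for that component. Since $M(b)^{\pm1}$ are bounded,
\[
\tau_i\asymp r^{2\hgt\omega_i}e^{2(w_t\omega_i)(Y(r))},\qquad r^2e^{U_i}\asymp e^{-2(w_t\alpha_i)(Y(r))} .
\]
The last expression is at most $1$ on $[\delta_t,\delta_{t+1}]$. It is a constant times $r^{2\hgt(w_t\alpha_i)}$, the height is a nonzero integer, and for $t=L$ the constant is $\eps_i$. This proves a).

The holomorphic functions $e^{-\omega_i(X)}M(b)e^{wX}\Phi v_i$ are bounded, and their norms are bounded below near $\p D$. As $\bar\eps\to0$, they tend to $c_{i,L}M(b)v_{i,L}$, which equals $c_{i,L}v_{i,L}$ by \eqref{kill}. Now b) follows from \eqref{coef}.

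\medskip\noindent{\bf Step 4.} {\it Parts c), d) and e).}
Along a separating sequence, $\beta_t(Y(\delta_t))=0$, while $|\beta(Y(\delta_t))|\to\infty$ for every other positive root $\beta$. Indeed, this value is $n_{t'}\log(\delta_{t'}/\delta_t)$ for $\beta=\beta_{t'}$, and it is at least $|\log\delta_t|$ for $\beta\notin\Inv(w)$. So, after division by a constant, only the weights $w_{t-1}\omega_i$ and $w_t\omega_i$ survive in $e^{wX}\Phi(\delta_ty)v_i$.

By \eqref{coef}, the normalized $\tau_i(\delta_ty)$ converge smoothly to a power of $|y|$ if $i\ne i_t$. For $i=i_t$ they converge to a power of $|y|$ times
\[
\|\mathbf a+e^{S_t(0)}y^{n_t}\mathbf a'\|^2,\qquad \mathbf a=M(b)v_{i,t-1},\quad \mathbf a'=M(b)v_{i,t}.
\]
Completing the square shows that this is a constant times $1+|F_t|^2$, with
\[
\gamma_t=\frac{e^{S_t(0)}\|\mathbf a'\|^2}{\|\mathbf a\wedge\mathbf a'\|},\qquad B_t=\frac{\langle\mathbf a,\mathbf a'\rangle}{\|\mathbf a\wedge\mathbf a'\|}.
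\]
Taking $\Delta\log$ gives c).

By \eqref{kill}, $B_t$ does not depend on $b'$ for $t\ge3$. Orthogonality of distinct weight spaces gives $B_t=b_t+O(|b''|^2)$ for $t\in\cT$. Now let $b''=0$. For $t=2$ we have $\mathbf a=v_{i_2,1}+b'v_{i_2,2}$ and $\mathbf a'=v_{i_2,2}$, so $B_2=b'$. For $t=1$ the vectors $\mathbf a$ and $\mathbf a'$ have no weight in common, because $\beta_1$ is not a multiple of $\beta_2$. This proves d).

Finally, let $\zeta=e^{2\pi\sqrt{-1}/k}$. Under the hypotheses of e), the unitary element $\zeta^{-E}$ commutes with $M(b)e^{wX}$, and $\Phi(\zeta z)=\zeta^{-E}\Phi(z)\zeta^E$. Hence $\tau$ and $U$ are invariant.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LT}]
Let $T_t$ be the map on Taylor polynomials induced by the $t$-th step of \eqref{rec}. Write its argument as $p_0+xz+\frac12yz^2$, and put $i=i_t$, $n=n_t$. Then
\begin{equation}\label{Sj}
S_t(0)=p_{0,i}-\log n,\qquad S_t'(0)=\frac{n\,x_i}{n+1},\qquad S_t''(0)=\frac n{n+2}\Big(y_i+\frac{x_i^2}{(n+1)^2}\Big).
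\end{equation}
Thus
\[
T(p_0,x,y)=\big(L_0p_0+\text{const},\ L_1x,\ L_2y+\text{a quadratic function of }x\big),
\]
where $L_l=L_{l,L}\cdots L_{l,1}$ and $\det L_{l,t}=(l-n_t)/(l+n_t)$. In particular $L_0$ is invertible.

For $k\ge3$, invariant polynomials are constant. For $k=2$ they have $x=0$, and $L_2$ is invertible for $\mathbf C_2$ and $\mathbf G_2$ because no $n_t$ equals $2$. This proves a).

In the free setting $L_1$ has corank one. By \eqref{Sj} and $(A\sigma(w_t))_{i_t}=1+n_t$, the sum $\sum_ld_l\sigma_l(w_t)\,\p p_l^{(t)}(0)$ does not depend on $t$. It vanishes for $t=0$, so the range of $L_1$ is $\{\theta\cdot x=0\}$.

If $n_2\ne2$, then $L_2$ is invertible. Let $n_2=2$. Then $L_2$ has corank one, and \eqref{Sj} shows that the image of $T_2$ satisfies $y_2+x_2^2=0$. For $t\ge3$ the map $T_t$ is invertible. In terms of its output $(x^+,y^+)$, \eqref{Sj} reads
\[
S_t'(0)=-\frac{n\,x_t^+}{n-1},\qquad S_t''(0)=-\frac n{n-2}\Big(y_t^++\frac{(x_t^+)^2}{(n-1)^2}\Big).
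\]
Since $A$ is tridiagonal, $p_{t-1}^{(t-1)}=p_{t-1}^{(N)}+a_{t-1,t}S_t$. Comparing with \eqref{q}, we see that $q(\hat p)$ is the value of $y_2+x_2^2$ at $(T_N\cdots T_3)^{-1}\hat p$. Hence $q\circ T=0$ and $q(\hat p+c\,\bd z^2)=q(\hat p)+4c$. Moreover, $q$ is the sum of a quadratic form in $x$ and a nonzero linear form in $y$, and the kernel of this linear form is the range of $L_2$.

To obtain b), define $\cP$ by restricting $x$ and $y$ to complements of $\ker L_1$ and $\ker L_2$ that are defined over $\R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LK}]
Put $\zeta=z/y$. On a dyadic annulus in $y$, the mean absolute value of the kernel of $\cK$ is $O(\min(|\zeta|^2,|\zeta|^3))$. Without the term $\zeta^2/2$ it is $O(\min(|\zeta|,|\zeta|^2))$. Therefore
\begin{align}
|\cK f(z)|&\le C|z|^2\sum_l\min(1,2^{-l}|z|)f_l^*,\label{K1}\\
|\cK f(z)-2\re(\iota(f)z^2)|&\le C|z|^2\sum_l\min(1,2^l/|z|)f_l^*.\label{K2}
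\end{align}
The first three assertions follow by dominated convergence.

For the others, fix a large number $\mathsf M$. Split $f$ into its restrictions to the annuli $\delta_t/\mathsf M\le|z|\le\mathsf M\delta_t$ and a remainder. The remainder is the sum of a function with $[\,\cdot\,]=O(\mathsf M^{-2})$ and a function bounded by $C\bar\eps|z|^21_D$. By \eqref{K1}, its potential is $O(\mathsf M^{-2}|z|^2+\bar\eps|z|^3)$.

On each annulus the rescaled $f$ converges uniformly. At the scale $\delta_t$, the outer annuli contribute nothing in the limit, by \eqref{K1}. The inner annuli contribute their quadratic terms, by \eqref{K2} and the scale invariance of $\iota$. Letting $\mathsf M\to\infty$ gives \eqref{limK}. At the scale $1$ every annulus is an inner one, so the same splitting proves the last two assertions.
\end{proof}

\end{document}
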